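# Computing the Greedy Spanner in Subquadratic Time and Linear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The greedy spanner is the usual benchmark for the size, weight and degree of geometric spanners, but it is expensive to construct. For $n$ points in $\mathbb R^d$, the best published worst-case bounds are $O(n^2\log n)$ time with quadratic space and $O(n^2\log^2 n)$ time with linear space.

We construct the exact greedy spanner in $o(n^2)$ time and $O(n)$ space, for every fixed stretch factor and dimension. In the plane our algorithm takes $O(n^2(\log\log n)^2/\log n)$ time. To our knowledge no subquadratic algorithm was known, even with unrestricted space. We also show that, for every large enough rational stretch factor, an $O(n^{2-\varepsilon})$-time algorithm in the plane would refute the Orthogonal Vectors conjecture.

## 1 Introduction

A graph on a set of points is a *$t$-spanner* if any two points are joined by a path at most $t$ times as long as their Euclidean distance. The *greedy spanner* is obtained by going through the pairs of points from short to long and connecting each pair that does not yet have such a path. For fixed $t$ and $d$ it has bounded degree, and its weight is within a constant factor of that of a minimum spanning tree [18].

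Its drawback is the construction time. Bose et al. [6] achieved $O(n^2\log n)$ time with quadratic space. Alewijnse, Bouts, ten Brink and Buchin [2] reduced the space to $O(n)$ at the price of $O(n^2\log^2 n)$ time. They asked whether subquadratic time is possible, especially in the plane.

Later work gave further near-quadratic algorithms [7] and near-linear expected time on random points [3]. The $O(n^2\log n)$ bound for the $\delta$-greedy spanner [4] needs $\delta<t$, whereas that graph is guaranteed to be the greedy spanner only for $\delta=t$. The fast constructions of [13, 14] also produce different graphs. We know of no worst-case bound for the exact problem below $O(n^2\log n)$.

We give a deterministic algorithm that, for all fixed $t>1$ and $d\ge2$, uses $O(n)$ space and

$$O\!\left(n^2\,\frac{(\log\log n)^{d/(d-1)}}{(\log n)^{1/(d-1)}}\right)$$

time (Theorem 12). We also show that for large $t$ the exponent 2 is optimal under the Orthogonal Vectors conjecture, already in the plane (Theorem 13).

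The outer loop follows [2]: it keeps a candidate edge for each of $O(n)$ local subproblems and recomputes a candidate only after a nearby insertion. The saving comes from two new components.

- A linear-space search structure costs asymptotically as much as one run of Dijkstra's algorithm. It serves a whole group of source points, provided their paths pass through a common set of $O(\log n/\log\log n)$ vertices, called *portals*. The groups can have size $\omega(\log n)$.
- When nearly all points of a subproblem lie in one tiny cluster, there are too few sources to form a group. We then keep the structure of the cluster and reuse it over many length scales.

Several ingredients come from earlier work. Greedy spanners have small separators [11, 16], and we use the argument of Le and Than [16] to build a division in the sense of Frederickson [12]. Range searching over distances to portals was used by Cabello and Knauer [8] for bounded treewidth. Wulff-Nilsen [21] used regions of polylogarithmic size to save a logarithmic factor for the stretch factor of planar graphs. Our lower bound is a geometric realization of the known reduction from Orthogonal Vectors to graph diameter [1, 20].

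Section 2 fixes notation and lists the results we cite. Section 3 proves the properties we need and builds the search structure. Section 4 describes and analyses the algorithm, and Section 5 proves the lower bound.

## 2 Notation and preliminaries

Let $V$ be a set of $n$ numbered points in $\mathbb R^d$. Hidden constants may depend on $d\ge 2$ and $t>1$, and we assume that $n$ is large. We use a real RAM with arithmetic, square roots and comparisons, but no rounding of reals, together with the usual operations on $O(\log n)$-bit words.

We write $|uv|$ for Euclidean distance, $\delta_G$ for distance in a graph $G$, and $G[X]$ for the subgraph induced by $X$. An edge *leaves* a set if exactly one of its endpoints lies in the set. The closed axis-parallel cube with center $y$ and side $2\lambda$ is $\square(y,\lambda)$, and $\lambda$ is its *radius*. We put $\theta=1-1/d$.

A *$t$-path* between $u$ and $v$ is a path of length at most $t|uv|$. A pair without a $t$-path is *open*. Pairs are ordered by length, with ties broken lexicographically by (smaller number, larger number), and "first" refers to this order. Thus equally long pairs $\{a,b\}$ with a common point $a$ are ordered by the number of $b$. The greedy spanner is the output of the following algorithm.

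```
Algorithm Greedy(V, t)
1. G ← (V, ∅)
2. while G has an open pair
3.     insert the first open pair into G
4. return G
```

We use four known results, each of which needs only linear space. The first comes from the well-separated pair decomposition.

**Fact 1 (Callahan and Kosaraju [9]).** In $O(n\log n)$ time one can find $O(n)$ pairs $(a_i,b_i)$ of points of $V$, of lengths $\ell_i=|a_ib_i|$, with the following property. Any two distinct points of $V$ can be named $u,v$ so that $|ua_i|,|vb_i|\le \ell_i/8$ for some $i$.

**Fact 2 (kd-trees, see [5]).** After $O(N\log N)$ preprocessing of $N$ points, the points in an axis-parallel box can be counted in $O(N^\theta)$ time, and $j$ of them can be reported in $O(N^\theta+j)$ time.

**Fact 3 (Pettie and Ramachandran [19]).** An undirected graph with $N$ vertices, $O(N)$ edges and positive real lengths can be preprocessed in $O(N\log N)$ time so that each single-source shortest path computation takes $O(N\alpha(N))$ time. Here $\alpha$ is the inverse Ackermann function.

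A hyperplane *crosses* a relatively open simplex, of any dimension, if it meets the simplex without containing it. The next fact is the partition theorem with a constant number of classes.

**Fact 4 (Matoušek [17]).** For each fixed $D$ there is a constant $\rho$ such that any $N$ points in $\mathbb R^D$ can be partitioned in $O(N)$ time into at most $\rho$ classes, each enclosed in a relatively open simplex, with the following property. For every hyperplane, the classes whose simplices it crosses contain at most $N/2$ points in total.

## 3 Properties of the greedy spanner

Throughout this section $F$ is an arbitrary subgraph of the greedy spanner of $V$. The first two statements are essentially due to Le and Than [16]. We prove the versions we need.

**Observation 5.** There is a constant $\tau$ such that, for every cube of radius $\lambda>0$, at most $\tau$ edges of the greedy spanner of length at least $\lambda$ have an endpoint in the cube. In particular, all degrees are at most $\tau$.

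*Proof.* Let $\eta=(t-1)/(3t)$. Direct each such edge away from an endpoint in the cube. Cover the cube by $O(1)$ sets of diameter $\eta\lambda$, and the unit sphere of directions by $O(1)$ sets of diameter $\eta$.

Suppose that edges $uv$ and $u'v'$, inserted in this order, start in the same set and have directions in the same set. Let $\ell\le\ell'$ be their lengths. Then $|uu'|\le\eta\ell$ and $|vv'|\le\ell'-(1-2\eta)\ell$. Both are smaller than $\ell'$, so neither pair was open when $u'v'$ was inserted. At that moment

$$\delta(u',v')\le t\eta\ell+\ell+t\ell'-t(1-2\eta)\ell=t\ell',$$

a contradiction. ∎

**Lemma 6.** Suppose that $\square(y,2\lambda)\setminus\square(y,\lambda)$ contains at most $q$ vertices of $F$, where $q\ge1$. Then for some $\lambda'\in[\lambda,2\lambda]$, only $O(q^\theta)$ edges of $F$ leave $\square(y,\lambda')$. Given the $N$ vertices of $F$ in $\square(y,2\lambda)$, we can find $\lambda'$ in $O(N\log n)$ time.

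*Proof.* Choose $\lambda'$ uniformly at random. An edge $e$ leaves the cube with probability at most $|e|/\lambda$, and only if it has an endpoint in $\square(y,2\lambda)$. By Observation 5, $O(2^{jd})$ such edges have length at least $2^{-j}\lambda$. Grouping by length, the edges of length at least $\lambda q^{-1/d}$ contribute

$$\sum_{j\ge0,\ 2^j\le 2q^{1/d}}O(2^{j(d-1)})=O(q^\theta)$$

to the expected number of leaving edges. A shorter edge can leave only if it has an endpoint among the $q$ vertices. There are at most $\tau q$ such edges, and they contribute at most $\tau q^\theta$. The best $\lambda'$ is found by sorting and sweeping. ∎

Let $\beta(X)$ denote the number of edges of $F$ that leave $X$.

**Lemma 7.** Let $r$ exceed a suitable constant. Any set $X$ of vertices of $F$ can be partitioned into $O(1+|X|/r+\beta(X)/r^\theta)$ parts $R$, each with $|R|\le r$ and $\beta(R)=O(r^\theta)$. This takes $O(|X|\log^2 n)$ time and $O(|X|)$ space.

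*Proof.* Let $\gamma=5^{-d}/2$, and let $K$ be a large constant. Within a part $R$, give a vertex weight $1/r$, plus $1/(Kr^\theta)$ for each of its edges that leaves $R$. Each vertex then weighs less than $\gamma$, and the total weight is

$$\omega(R)=|R|/r+\beta(R)/(Kr^\theta).$$

Starting from $X$, we split any part of weight $\omega>1$. The final parts therefore satisfy both required bounds.

To split $R$, we first find a heavy cube by the quantile method of [15]. Sort $R$ in each coordinate, and record the values at which the cumulative weight first reaches each multiple of $\gamma\omega$. These values span a grid of $O(1)$ points, and every cube of weight at least $\gamma\omega$ contains a grid point. Let $\square(y,\lambda)$ be a smallest cube of weight at least $\gamma\omega$ centered at a grid point. Note that $\lambda>0$.

Every cube of radius $2\lambda/5$ weighs less than $\gamma\omega$, since otherwise radius $4\lambda/5$ would suffice at some grid point. Hence $\square(y,2\lambda)$ weighs less than $5^d\gamma\omega=\omega/2$. We split $R$ by the cube that Lemma 6 gives for $F[R]$. This cuts $O(|R|^\theta)=O((r\omega)^\theta)$ edges. The new weights therefore satisfy

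$$\omega_1\ge\xi\omega,\qquad \omega_2\ge(1-\xi)\omega,\qquad \omega_1+\omega_2\le\omega+\eta\omega^\theta$$

for some $\xi\in[\gamma,1/2]$, where $\eta=O(1/K)$.

Put $\mu=\gamma^\theta+(1-\gamma)^\theta-1\in(0,1)$, and choose $K$ so that $\eta\le\gamma\mu/2$. Then $\omega_1,\omega_2\le(1-\gamma/2)\omega$. So the recursion has depth $O(\log n)$, which gives the time bound.

Also $\omega_1^\theta+\omega_2^\theta\ge(1+\mu)\omega^\theta$. Hence $f(\omega)=\omega-\frac\gamma2\omega^\theta$ satisfies $f(\omega_1)+f(\omega_2)\le f(\omega)$. Every part created by a split has weight at least $\gamma$, and so has $f\ge\gamma/2$. The number of parts is thus at most $\max(1,2\omega(X)/\gamma)$. ∎

We now turn to the search structure. Let $k=\lfloor c_0\log n/\log\log n\rfloor$, where $c_0>0$ is a small constant chosen in the next proof.

**Lemma 8.** Let $F$ have $N$ vertices, and let $P$ and $B$ be sets of its vertices with $|P|\le k$. In $O(N\log n)$ time and $O(N)$ space we can build a structure that answers the following queries.

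- **(a)** Given $p\in P$ and a vertex $v$, return $\delta_F(p,v)$. This takes $O(\log n)$ time.
- **(b)** Given $a\in V\setminus B$ and numbers $x_p\in[0,\infty]$ for $p\in P$, return the first pair $\{a,b\}$ with $b\in B$ and
$$\min_{p\in P}\,\bigl(x_p+\delta_F(p,b)\bigr)>t|ab|,\tag{1}$$
or report that there is none. This takes $O(N/\log^4n+n^{1/4}\log^2n)$ time.

*Proof.* We compute a shortest path tree from each $p\in P$, one at a time. By Fact 3 this takes $O(N\log n)$ time in total.

*Storing the distances.* Degrees are bounded, so the parent of a vertex in one tree, or the fact that the vertex is unreachable, takes $O(1)$ bits. In each tree we choose the residue modulo $k$ that is least frequent among the depths. We flag the at most $N/k$ vertices whose depth has this residue, and store their distances in an array sorted by vertex number. All trees together take $O(k)$ bits per vertex and $O(N)$ reals.

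For query (a), we walk at most $k$ steps up the tree to the root or to a flagged vertex, and then do one binary search. Consequently (1) can be tested for a single $b$ in $O(\log^2n)$ time. This settles (b) if $N\le n^{1/4}$, so assume $N>n^{1/4}$.

*Partitions.* For $p\in P$, lift each $b\in B$ with finite $y=\delta_F(p,b)$ to $(b,\|b\|^2,y,y^2)\in\mathbb R^{d+3}$. For finite $x_p$, the condition $x_p+y>t|ab|$ is equivalent to $f_p>0$, where

$$f_p=(x_p+y)^2-t^2|ab|^2$$

is an affine function of the lifted point. Apply Fact 4 recursively to the lifted points, to depth $\lceil 7\log_2\log n\rceil$. This takes $O(N\log\log n)$ time and gives a tree of size $\log^{O(1)}n$. The points with $y=\infty$ form one extra leaf, which is never marked below.

Given an affine function, *mark* a leaf if the zero set of the function crosses the simplices of that leaf and of all its ancestors below the root. Marked leaves hold at most $N/\log^7n$ points. On every other leaf of lifted points the function has constant sign ($-$, $0$ or $+$). We build one more tree of this kind for the points $(b,\|b\|^2)$.

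*Atoms.* Label each $b\in B$ with the at most $k+1$ leaves that contain it, and call a class of equally labelled points an *atom*. For small enough $c_0$ there are at most $(\log^{O(1)}n)^{k+1}\le n^{1/4}$ possible labels, so a label fits in a word. We find the atoms by sorting. The *representative* of an atom is its point of smallest number. Lifted points are discarded once their tree is built, so the space is $O(N)$.

*Query (b).* First test all representatives. Among those satisfying (1), if there are any, let $b^*$ be nearest to $a$. Mark the tree of each $p$ with finite $x_p$ using $f_p$. If $b^*$ exists, mark the extra tree using $g=|ab|^2-|ab^*|^2$. Test all points of every atom whose label contains a marked leaf, and return the best point tested that satisfies (1). We make at most $n^{1/4}+(k+1)N/\log^7n$ tests, which gives the time bound.

Suppose that the correct answer $b$ was not tested, and let $b'\ne b$ be the representative of its atom. No leaf in their label is marked, so $b'$ also satisfies (1). Hence $b^*$ exists, and $g(b)\le0\le g(b')$. As $g$ has constant sign on the atom, $|ab|=|ab'|$. But then $\{a,b'\}$ precedes $\{a,b\}$, a contradiction. ∎

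## 4 Algorithm

Fix an integer $r=\Theta(k^{1/\theta})$ with $r\le\log^2n$. We take its constant factor so small that the $O(r^\theta)$ bounds of Lemma 6 (for $q=r$) and Lemma 7 are at most $k-\tau$.

The algorithm works in phases, and phase $L$ inserts the edges with length in $[L,2L)$. By Fact 1, every distance in $V$ lies in one of the intervals $I_i=[\frac34\ell_i,\frac54\ell_i]$. The first phase starts at the smallest value in $\bigcup I_i$. The phase after $L$ starts at the smallest value of this union that is at least $2L$. Each $I_i$ meets at most two phases.

For phase $L$, consider the points $a_i$ for which $I_i$ meets $[L,2L)$. Choose a maximal subset of them with pairwise $\ell_\infty$-distances greater than $L$, and call its points the *centers* of the phase. There are $O(n)$ centers over all phases. For a center $z$ define

$$Q=V\cap\square(z,4L),\qquad U=V\cap\square(z,(4+2t)L),\qquad W=V\cap\square(z,(5+2t)L).$$

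These sets have two useful properties.

- **(P1)** Every pair with length in $[L,2L)$ lies inside $Q$ for some center. Indeed, for its index $i$ in Fact 1 we have $\ell_i/8<L/3$, so both points are within $7L/3$ of $a_i$.
- **(P2)** If $a\in Q$ and $|ab|<2L$, then $b$ and all vertices of any $t$-path from $a$ to $b$ lie in $U$.

The algorithm also stores a family of pairwise disjoint *cores*. A core $C$ is the set of points of $V$ in some cube. Its *portals* $P$ are its vertices that have a neighbor outside $C$. With each core we keep the structure of Lemma 8 for the graph $G[C]$, the portals $P$ and $B=C$. Each point records its core, if it has one.

```
Algorithm FastGreedy(V, t)
1. G ← (V, ∅); no core is stored
2. for each phase L, in increasing order
3.     find the centers, and compute Candidate(z) for each center z
4.     while some center has a candidate other than nil
5.         insert the first of all candidates, uv, into G
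6.         rebuild the structure of each core containing u or v
7.         recompute Candidate(z) for each z whose set U contains u or v
8. return G
```

The procedure Candidate$(z)$ chooses a set $C$ of diameter at most $L/2$ and a graph $F$ with $G[U]\subseteq F\subseteq G$. For each $a\in Q\setminus C$ it finds the first pair containing $a$ that is open in $F$. It returns the first of these pairs if that pair is shorter than $2L$, and nil otherwise. It does this in the first of the following four ways that applies.

**Small call: $|U|\le3r$.** Take $C=\emptyset$ and $F=G[U]$, and run Dijkstra's algorithm from each $a\in Q$.

**Covered call: some stored core $C$ has $|W\setminus C|\le3r$.** Take this $C$ and $F=G[W\cup C]$. Form an auxiliary graph on $(W\setminus C)\cup P$. It has the edges of $G$ between these vertices, and an edge of length $\delta_{G[C]}(p,p')$ between any two portals. It preserves the distances of $F$, because paths enter and leave $C$ at portals.

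For each $a\in Q\setminus C$, run Dijkstra's algorithm in this graph. That deals with all partners of $a$ in $W\setminus C$, and gives the values $x_p=\delta_F(a,p)$. For $b\in C$ we have $\delta_F(a,b)=\min_p(x_p+\delta_{G[C]}(p,b))$, so one query (b) deals with the partners in $C$.

In the remaining two cases let $N=|W|>3r$ and $\lambda=L/(16\sqrt d)$. Cover $W$ by $O(1)$ cubes of radius $\lambda$. Let $\square(y,\lambda)$ be one that holds the most points of $W$, and put $q=|W\setminus\square(y,2\lambda)|$. Note that $\square(y,4\lambda)$ has diameter $L/2$.

**Spread call: $q>r$.** Take $F=G[W]$. Lemma 6 gives a radius $\lambda'\in[2\lambda,4\lambda]$ such that $O(q^\theta)$ edges of $F$ leave $C=W\cap\square(y,\lambda')$. Lemma 7 divides $W\setminus C$ into $O(q/r)$ parts, which we handle one at a time.

For a part $R$, let $P$ be its at most $k$ vertices with a neighbor in $W\setminus R$. Build the structure of Lemma 8 for $F$, $P$ and $B=W\setminus R$. For each $a\in R\cap Q$, obtain the values $x_p=\delta_F(p,a)$ by queries (a). Every path from $a$ to $B$ meets $P$, so one query (b) deals with the partners in $B$. For the partners $b\in R$ we evaluate

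$$\delta_F(a,b)=\min\Bigl(\delta_{G[R]}(a,b),\ \min_{p\in P}\,(x_p+\delta_F(p,b))\Bigr)$$

directly. The structure is then discarded.

**Concentrated call: $q\le r$.** Since $|U|>q$, the cube $\square(y,2\lambda)$ contains a point of $U$. As $6\lambda\le L/2$, it follows that

$$V\cap\square(y,4\lambda+L/2)\subseteq W.\tag{2}$$

Hence $\square(y,4\lambda)\setminus\square(y,2\lambda)$ contains at most $r$ points of $V$. Lemma 6, applied to all of $G$, gives a set $C=V\cap\square(y,\lambda')$ with $\lambda'\in[2\lambda,4\lambda]$ that is left by at most $k-\tau$ edges. We discard all stored cores that meet $C$ and store $C$ as a new core. Now $|W\setminus C|\le r$, so we finish as in a covered call.

All later edges have length at least $L\ge\lambda'$. By Observation 5, at most $\tau$ of them touch $C$. Thus a core never has more than $k$ portals, and its structure is rebuilt at most $\tau$ times.

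We first show that the output is correct, and then count the work.

**Theorem 9.** Algorithm FastGreedy returns the greedy spanner.

*Proof.* We show by induction that its insertions are those of Algorithm Greedy. The induction hypothesis makes $G$ a subgraph of the greedy spanner, so Section 3 applies. It also lets us assume that during phase $L$ no open pair is shorter than $L$.

Call a pair *relevant* if it is open in $G$ and shorter than $2L$. We claim that every center satisfies the following whenever line 4 is reached:

- its candidate is nil, or a relevant pair with an endpoint in $Q$;
- if $Q$ contains a relevant pair, then the candidate is not nil and comes no later than that pair.

This holds directly after a call. By (P2), a pair shorter than $2L$ with an endpoint in $Q$ is open in $F$ exactly when it is open in $G$. Moreover, no open pair lies inside $C$, whose diameter is less than $L$.

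The claim also survives the insertion of an edge with no endpoint in $U$. By (P2) the candidate remains open, and insertions create no new open pairs. After any other insertion, line 7 recomputes the candidate.

By (P1), the first relevant pair lies inside some set $Q$, so it is the first of all candidates. Hence line 5 inserts the correct edge, and the phase ends exactly when no relevant pair remains. ∎

**Lemma 10.** Candidate is called $O(1)$ times per center of each phase, and so $O(n)$ times in total.

*Proof.* Each call after the first is caused by an edge of length at least $L$ with an endpoint in $U$. Since $U$ is covered by $O(1)$ cubes of radius $L$, Observation 5 applies. ∎

**Lemma 11.** The sum of $qN$ over all spread calls is $O(n^2)$. The sum of $N$ over all concentrated calls is at most $n^2/r$.

*Proof.* Charge a spread call to the pairs that have one point in $W\cap\square(y,\lambda)$ and the other in $W\setminus\square(y,2\lambda)$. There are $\Omega(qN)$ such pairs, and each has length $\Theta(L)$. Since $L$ at least doubles between phases, a fixed pair is charged in $O(1)$ phases. In each phase it lies in $W$ for $O(1)$ centers, because centers are more than $L$ apart. The first claim now follows from Lemma 10.

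For the second claim, let $\Phi$ be the sum of $|C|^2$ over the stored cores. The cores are disjoint, so $\Phi\le n^2$, and only concentrated calls change $\Phi$. Consider such a call. A discarded core has diameter at most $L/2$ and meets $\square(y,4\lambda)$, so it lies in $W$ by (2). The call was not covered, so this core has fewer than $N-3r$ points. The discarded cores therefore contribute at most $N(N-3r)$ to $\Phi$ in total. The new core has at least $N-r$ points. Hence $\Phi$ grows by at least

$$(N-r)^2-N(N-3r)\ge rN.\qquad∎$$

**Theorem 12.** For fixed $t>1$ and $d\ge2$, Algorithm FastGreedy computes the greedy spanner of $n$ points in $\mathbb R^d$ in $O(n)$ space and

$$O\bigl(n^2(\log\log n)^{d/(d-1)}/(\log n)^{1/(d-1)}\bigr)$$

time.

*Proof.* We first account for the bookkeeping. We select centers one at a time, and use a kd-tree on the points $a_i$ of the phase to exclude those within $\ell_\infty$-distance $L$. Each point is excluded $O(1)$ times. A kd-tree on the centers serves line 7, and the candidates are kept in a priority queue.

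A kd-tree on $V$ gives $|U|$. To recognize a covered call, we report $3r+1$ points of $W$. A suitable core must contain one of them, so only their cores need testing. For each such core $C$, the set $W\setminus C$ can be counted or reported with $O(1)$ box queries. All of this takes $O(n^{1+\theta}\log^2n)$ time over the whole algorithm.

A small call takes polylogarithmic time. A covered call takes polylogarithmic time plus at most $3r$ queries (b), which is $O(n/\log^2n)$. By Lemma 10, these calls take $O(n^2/\log^2n)$ time in total.

A concentrated call takes $O(N\log n)$ time in addition to a covered call. This includes all later rebuilds of its core. By Lemma 11, the total is $O(n^2\log n/r)$.

A spread call builds $O(q/r)$ structures and handles at most $q$ sources. It takes

$$O\bigl(qN\log n/r+q\,n^{1/4}\log^2n\bigr)$$

time. By Lemma 11, the first term sums to $O(n^2\log n/r)$. Since $q\le N$, we also have $\sum q^2=O(n^2)$. There are $O(n)$ calls, so the Cauchy–Schwarz inequality gives $\sum q=O(n^{3/2})$. The second term thus sums to $O(n^{7/4}\log^2n)$.

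The total time is $O(n^2\log n/r)$, and $r=\Theta((\log n/\log\log n)^{d/(d-1)})$ gives the stated bound.

The graph, the pairs of Fact 1, the kd-trees and the queue take $O(n)$ space. So do the stored cores, since they are disjoint. At most one further structure exists at any time. Correctness is Theorem 9. ∎

## 5 Hardness of a polynomial improvement

In the Orthogonal Vectors problem we are given two lists $\mathcal A,\mathcal B$ of $m\ge1$ vectors from $\{0,1\}^\kappa$. We must decide whether some $a\in\mathcal A$ and $b\in\mathcal B$ have no index $i$ with $a_i=b_i=1$. The Orthogonal Vectors conjecture rules out time $m^{2-\varepsilon}\kappa^{O(1)}$ for every $\varepsilon>0$. It remains open after the recently announced refutations of the Strong Exponential Time Hypothesis [10].

**Theorem 13.** There is an absolute constant $t_0$ such that the following holds for every fixed rational $t\ge t_0$. From $\mathcal A$ and $\mathcal B$ one can construct, in time near-linear in $n$, a graph $G_0$ on $n=O(\kappa^2(m+\log\kappa))$ points in the plane with $O(\log n)$-bit integer coordinates. The greedy spanner of these points equals $G_0$ if and only if there is no orthogonal pair.

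An $O(n^{2-\varepsilon})$-time algorithm for the greedy spanner would therefore refute the conjecture in the same model of computation.

The construction is a U-shaped bundle of $\kappa$ wires, with the two lists attached at its two ends. A vector is connected to wire $i$ if its $i$th entry is 1. The gap between the ends is such that two vectors have a $t$-path exactly when they share a wire. In the distance estimates of this section, hidden constants do not depend on $t$, and $t_0$ is chosen last.

### 5.1 The mesh

Put $M=100\kappa$, $h_*=100M-1$ and $H=\lceil100t^2m^2Mh_*\rceil$. Define

$$h_0=H,\qquad h_{j+1}=h_j-\lfloor h_j/(100M)\rfloor,\qquad y_0=0,\qquad y_{j+1}=y_j+h_j.$$

The sequence $h_j$ decreases to $h_*$ and then stays constant. Fix $J=O(M\log H)$ with $J\ge200M$ and $h_J=h_*$. The *mesh* is a graph with coordinates $(w,y)$, in which consecutive vertices of a row or column are adjacent. It has three parts.

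- The *base* is the grid of points $(cH,-jH)$ with $|c|\le M+2\kappa+1$ and $0\le j\le\kappa$.
- The *right leg* has rows $j=0,\dots,J+(m+1)M$. Row $j$ consists of the points $(ch_j,y_j)$ in columns $c=M,\dots,M+2\kappa+1$, and row 0 is shared with the base. Row $J+\ell M$ is the *trunk* of the $\ell$th vector $a\in\mathcal A$. We extend the trunk by a *tail* through columns $M-1,\dots,0$, and we call the end of the tail $a$ as well.
- The *left leg* is the mirror image in $w=0$, built for $\mathcal B$ on its own vertices.

The *scale* $h(e)$ of an edge is $H$ in the base. It is $h_j$ for an edge in row $j$ of a leg, or between rows $j$ and $j+1$.

For $1\le i\le\kappa$, *wire* $i$ runs down column $M+2i$ of the right leg to height $-iH$, across the base, and up the left leg. It passes through the vertex $o_i=(0,-iH)$, and different wires are disjoint. If $a_i=1$, a *branch* of two edges leads from the trunk of $a$ in column $M+2i-1$ down one row and then outward to wire $i$. The same is done for $\mathcal B$.

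The edges of wires, trunks, tails and branches are *tight*. A vertex where a trunk meets a wire is an *overpass*. A path is *legal* if it never turns at an overpass. No cell of the mesh has two overpasses as corners.

Next we define a potential $\phi=\frac54\psi$, where

$$\psi=\begin{cases}w+y\cdot\max\bigl(-1,\min(1,w/(MH))\bigr)&\text{in the base,}\\[2pt] y+w\cdot\max\bigl(-1,\,1-j/(100M)\bigr)&\text{in row $j$ of the right leg.}\end{cases}$$

On the left leg, $\psi$ is the negative of its value at the mirror image.

Along a column edge of the right leg, $y$ grows by $h_j$. The second summand changes by at most $0.03h_j$, because $w\le1.03Mh_j$ and because $w$ and its coefficient change by at most $w/(100M)$ and $1/(100M)$, respectively. In the base we have $|y|\le MH/100$. From row $J$ upward in the right leg we have $\psi=y-w$.

It follows that the change $|\Delta\psi|$ along an edge $e$ is at most $1.03h(e)$, and at least $0.97h(e)$ if $e$ is tight. Moreover, $\phi$ strictly decreases along each wire from right to left, $\phi(o_i)=0$, and $\phi\ge MH$ on the right leg.

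We give each tight edge the length $|\Delta\phi|$, and every other edge the length $\max(|\Delta\phi|,1.25h(e))+h_*/100$. All lengths lie in $[1.2h(e),1.3h(e)]$. From row $J$ upward they lie in $[1.25h_*,1.26h_*]$.

**Lemma 14.** If $a_i=1$, a legal path of length $\phi(a)$ leads from $a$ to $o_i$, and symmetrically for $\mathcal B$. If $a\in\mathcal A$ and $b\in\mathcal B$ are orthogonal, every legal path between them has length at least $\phi(a)-\phi(b)+h_*/100$.

*Proof.* For the first claim, follow the tail, the trunk, the branch and the wire. These edges are tight, and $\phi$ decreases along them.

Every edge is at least as long as its $|\Delta\phi|$. So a legal path from $a$ to $b$ that violates the second claim uses only tight edges, each in the direction of decreasing $\phi$. It can leave the trunk of $a$ only through a branch, to a wire $i$ with $a_i=1$. It must then follow that wire to $o_i$, since turning onto a trunk is illegal and entering a branch increases $\phi$. Arguing symmetrically from $b$, it contains some $o_{i'}$ with $b_{i'}=1$. It has only one vertex with $\phi=0$, so $i=i'$, contradicting orthogonality. ∎

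### 5.2 The point set

Place each mesh vertex $(w,y)$ at the point $(x,y)$ with

$$x=w+\phi/t.$$

Rows stay horizontal. For large $t$, the endpoints of an edge of scale $h$ differ by between $0.99h$ and $1.01h$ in the direction of the edge, and by at most $0.02h$ sideways.

We draw the edge as a curve of five axis-parallel segments. The first, third and fifth each cover a third of the distance in the direction of the edge. The second and fourth go sideways, out and back. Their lengths are determined by requiring that the curve has the prescribed endpoints and length, and both lie in $[0.08h,0.17h]$.

Each cell is nearly a square, and the sideways excursions stay in the middle thirds of its sides. So within the base and one leg, curves meet only at common endpoints. The proof of Lemma 16 shows that the two legs lie on opposite sides of $x=0$.

Call a maximal straight segment of the drawing a *bar*. The same dimensions give the following separation property.

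- **(S)** If two points of the base and one leg lie neither on a common bar nor on two intersecting bars, their distance is $\Omega(h)$, where $h$ is the larger of the scales of their edges.

Let $g=3.6h_*/t$. At each overpass, shorten the four incident segments by $g$, which creates four tips. Then divide every segment of every curve into $\lceil t\rceil$ equal pieces. The endpoints of the pieces form our point set.

The edges of $G_0$ are these pieces, together with two *bridges* of length $2g$ at each overpass, joining opposite tips. Paths in $G_0$ thus follow legal paths of the mesh and have the same lengths. A piece of a curve of scale $h$ has length at most $0.34h/t$, and a bridge has length $7.2h_*/t$.

The mesh has $O(\kappa M(m+\log H))$ edges, which gives the stated number of points. All coordinates are polynomially bounded rationals with a common denominator $O(M)$, so scaling makes them integers of $O(\log n)$ bits.

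### 5.3 The greedy spanner of the point set

**Lemma 15.** If an edge is removed from $G_0$, its endpoints have no $t$-path.

*Proof.* A cycle through a piece of a curve of scale $h$ covers that whole curve. The rest of the cycle is therefore longer than $h$, while the piece has length at most $0.34h/t$.

A cycle through a bridge passes straight through an overpass, so it covers at least six mesh edges above row $J$. The rest of this cycle has length at least $7.5h_*-2g>7.2h_*=t\cdot2g$. ∎

**Lemma 16.** Suppose there is no orthogonal pair. Then any two points $u,v$ that are not adjacent in $G_0$ have a $t$-path in $G_0$ whose edges are all shorter than $|uv|$.

*Proof.* In the first three cases, $u$ and $v$ both lie in the union of the base and one leg.

*Case 1: $u$ and $v$ lie on a common bar, or on two bars that meet at a point other than an overpass.* The straight or L-shaped path between them has length at most $\sqrt2|uv|$, and each of its edges is shorter than $|uv|$.

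*Case 2: they lie on two bars that cross at an overpass.* Then $|uv|\ge\sqrt2g$. Both points lie on the boundary of a cell that has the overpass as a corner. Going around this cell the other way takes length at most $5.04h_*<t\sqrt2g$. This route uses no bridge, so its edges are shorter than $g$.

*Case 3: property (S) applies.* We first show that any two mesh vertices $p,p'$ of the base and one leg are joined by a mesh path of length $O(|pp'|)$. We argue in the coordinates $(w,y)$, for the right leg.

If $p$ and $p'$ share a row, follow that row. Otherwise, a vertex on a tail first walks to column $M$. This costs $O(|pp'|)$, because vertices of the leg outside the tails have $w\ge Mh_*$, while the other tails and the base are at least $Mh_*$ away vertically. Then the higher vertex descends its column to the row of the lower one, and follows that row.

Let $\ell=O(|pp'|)$ be the length of this path. Passing to the coordinates $(x,y)$ changes $|pp'|$ by at most $|\phi(p)-\phi(p')|/t\le\ell/t$. So for large $t$ the bound holds there too.

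Now walk from $u$ and from $v$ to endpoints of their mesh edges that are not overpasses. By (S) this costs $O(|uv|)$. Join these endpoints as above, and replace each turn at an overpass by the other two sides of its cell. We obtain a walk in $G_0$ of length $O(|uv|)$.

Every mesh edge on the walk has scale $O(|uv|)$. For the first and last this is (S), and the others are traversed completely. So every edge of $G_0$ on the walk has length $O(|uv|/t)$. For large $t$ both requirements hold.

*Case 4: $u$ lies in the right leg and $v$ in the left leg, both outside the base.* Suppose first that $u$ is not on a tail. Let $h$ be the scale of its mesh edge, and let $u'$ be an endpoint of that edge that is not an overpass. Since $w(u')\ge0.99Mh$, we have

$$x(u)\ge\phi(u')/t+Mh/2.$$

From $u$ we can legally enter any wire $i$ within length $O(\kappa h)$, at a vertex of potential at most $\phi(u')+O(\kappa h)$. Following that wire gives, for large $t$,

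$$\delta_{G_0}(u,o_i)\le\phi(u')+O(\kappa h)\le t\,x(u)\qquad\text{for every } i.$$

If $u$ is on the tail of $a$, then $x(u)\ge x(a)=\phi(a)/t$, and $u$ lies on the paths of Lemma 14. Hence $\delta_{G_0}(u,o_i)\le t\,x(u)$ whenever $a_i=1$. The symmetric statements hold for $v$.

There is no orthogonal pair, so in particular no vector is zero. Some index $i$ therefore works for both $u$ and $v$, and

$$\delta_{G_0}(u,v)\le t\,(x(u)-x(v))\le t|uv|.$$

This path crosses the base, so $|uv|\ge2MH/t$. That exceeds $7.2H/t$, which bounds the length of every edge of $G_0$. ∎

*Proof of Theorem 13.* Suppose there is no orthogonal pair. We go through the pairs of points in order, and show by induction that the greedy algorithm inserts exactly the edges of $G_0$. An edge of $G_0$ is open at its turn by Lemma 15. Any other pair already has the $t$-path of Lemma 16.

Now suppose that $a$ and $b$ are orthogonal. Their horizontal distance is $\Delta=(\phi(a)-\phi(b))/t\ge2MH/t$, and their vertical distance is at most $mMh_*$. By the choice of $H$,

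$$t|ab|\le t\Delta+\frac{t\,(mMh_*)^2}{2\Delta}\le\phi(a)-\phi(b)+\frac{h_*}{400}.$$

By Lemma 14, $a$ and $b$ have no $t$-path in $G_0$. So $G_0$ is not a $t$-spanner, and hence not the greedy spanner. ∎

## 6 Conclusion

The exact greedy spanner can be computed in $o(n^2)$ time and linear space for every fixed stretch factor and dimension. For large stretch factors, the exponent cannot be lowered unless the Orthogonal Vectors conjecture fails. Thus the question raised in [2] has a positive answer for time $o(n^2)$ and, for large $t$, a conditional negative answer for time $O(n^{2-\varepsilon})$. The improvement is asymptotic: the constants are large, and we have not implemented the algorithm.

Our reduction does not cover small stretch factors, such as the range $t<2$ analysed in [2]. We leave open whether it extends to every $t>1$, and whether further logarithmic factors can be removed from Theorem 12.
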